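\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbf H}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\Res}{\mathcal R}
\newcommand{\ey}{\mathbf e_y}
\newcommand{\eps}{\varepsilon}
\newcommand{\rb}{\bar\rho}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Real}{Re}

\title{\textbf{Multi-solitary waves for the Euler equations in a stratified channel}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textsc{Abstract.} Any finite family of internal solitary waves with distinct speeds and no stagnation point is the asymptotic state of a smooth solution of the Euler equations for a continuously stratified fluid in a channel. The waves may be large or unstable, and we characterize the families for which the solution is unique among exponentially convergent ones. We also prove that a global solution which stays close to a head-on pair of small waves must carry radiation.
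\end{quote}

We consider an inviscid incompressible fluid of variable density in the channel $\Omega=\R\times(0,1)$, under gravity $g>0$. At rest, the density is a function $\rb\in C^\infty([0,1])$ with $\rb>0$ and $\rb'<0$. We write the density of the moving fluid as $\rho=\rb+r$, its velocity as $u=(u_1,u_2)$, and the deviation from the hydrostatic pressure as $p$. The Euler equations are
\begin{equation}\label{E}
\left\{\begin{array}{l}
\rho(\partial_tu+u\cdot\nabla u)+\nabla p+gr\,\ey=0,\\
\partial_tr+u\cdot\nabla(\rb+r)=0,\\
\dv u=0,\qquad u_2|_{\partial\Omega}=0,
\end{array}\right.
\end{equation}
where $\ey=(0,1)$. This is the basic model for internal waves in the ocean; see \cite{HM}.

An $L^2$ field satisfies the last line if and only if $u=\nabla^\perp\psi=(\partial_y\psi,-\partial_x\psi)$ with $\psi\in H^1_0(\Omega)$. We denote by $\HH^n$ the space of pairs $w=(u,r)\in H^n(\Omega)$ with such a velocity. The Cauchy problem is locally well posed in $\HH^n$ for $n\geq4$ \cite{DLS}. By a \emph{solution} we mean a solution that is continuous in time with values in $\HH^4$ and has $\inf\rho>0$. We shall use two conservation laws.
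\begin{itemize}
\item The density is transported, so its range does not change.
\item Let $Y$ be the inverse of an extension of $\rb$ to a decreasing diffeomorphism of $\R$. The energy density \cite{HMc}
\[
e=\frac12\rho|u|^2+g\int_{\rb(y)}^{\rho}(y-Y(\lambda))\,d\lambda\qquad\text{satisfies}\qquad\partial_te+\dv((e+p)u)=0.
\]
\end{itemize}

Set $N=-g\rb'>0$. Long linear waves split into vertical modes $\phi_j$ with speeds $\pm\sigma_j$, where
\begin{equation}\label{SL}
(\rb\phi_j')'+\sigma_j^{-2}N\phi_j=0,\qquad\phi_j(0)=\phi_j(1)=0,\qquad\sigma_1>\sigma_2>\cdots>0.
\end{equation}
A \emph{solitary wave} with speed $c\neq0$ is a smooth profile $Q=(U,R)$ such that $Q(x-ct,y)$ is a solution and, for some $\kappa>0$ and every multi-index $\alpha$,
\begin{equation}\label{wave}
|\partial^\alpha Q(x,y)|\leq C_\alpha e^{-\kappa|x|},\qquad U_1\neq c\ \text{ on }\overline\Omega.
\end{equation}
The second condition is the absence of horizontal stagnation in the frame of the wave. When $\int\rb(\phi_1')^3\neq0$, there are small solitary waves in both directions \cite{TK,Be,Ki}. Their speed is $\pm(\sigma_1+\mathrm{const}\cdot\eps^2)$, and at leading order they displace the fluid by a multiple of $\eps^2\phi_1(y)\sech^2(\mathrm{const}\cdot\eps x)$. See \cite{BBT,Am} for waves of finite amplitude.

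Small long waves are described approximately by the Korteweg--de Vries equation. For that equation, solitons with distinct speeds combine into exact solutions and collide elastically. We ask whether these two properties hold for \eqref{E} itself. The second question was studied numerically by Lamb \cite{La}.

Solutions asymptotic to sums of solitary waves are known for the generalized KdV equations \cite{Ma,Co}, for nonlinear Schr\"odinger equations \cite{MM1,CL} and for Klein--Gordon equations \cite{CM}. The closest result for a fluid is that of Ming, Rousset and Tzvetkov \cite{MRT}, on small irrotational water waves with strong surface tension. These constructions use either large relative speeds, or a conserved functional whose Hessian has finitely many negative directions. No such functional is known for \eqref{E}: in the frame of a solitary wave, the slower linear waves moving in the same direction all have negative energy. To our knowledge, no multi-solitary wave had been constructed for a continuously stratified fluid, even at small amplitude.

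\begin{theorem}\label{T1}
Let $K\geq2$. Let $Q_1,\dots,Q_K$ be solitary waves with distinct speeds $c_1,\dots,c_K$, satisfying \eqref{wave} with the same $\kappa$, and let $x_1,\dots,x_K\in\R$. Set
\[
S(t,x,y)=\sum_{k=1}^KQ_k(x-c_kt-x_k,y),\qquad\ell=\min_{j\neq k}|c_j-c_k|.
\]
There exist $T_0$ and a smooth solution $w$ of \eqref{E} on $[T_0,+\infty)$ such that, for all $n\geq0$ and $\mu<\kappa\ell/2$,
\[
\|w(t)-S(t)\|_{H^n}\leq C_{n,\mu}e^{-\mu t}\qquad\text{for }t\geq T_0.
\]
\end{theorem}

We call \emph{multi-solitary wave} any solution on a half-line $[T,+\infty)$ that is bounded in every $\HH^n$ and satisfies $\|w(t)-S(t)\|_{L^2}=O(e^{-\mu t})$ for some $\mu>0$. Let $\partial_tz=\LL_kz$ be the linearization of \eqref{E} around $Q_k$ in the frame of that wave, posed in $\HH^0$.

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, the multi-solitary wave is unique (any two coincide wherever both are defined) if and only if none of the operators $\LL_k$ has an eigenvalue with negative real part.
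\end{theorem}

The last result concerns collisions. Fix $\gamma_\pm,\kappa_\pm>0$, let $A_\pm(X)$ be nonzero multiples of $\sech^2(\kappa_\pm X)$, and set $\gamma=\frac14\min(\gamma_+,\gamma_-)$. For $w=(\nabla^\perp\psi,r)$ and $\eps>0$, define
\[
(\hat\psi,\hat r)(\tau,X,y)=\eps^{-2}(\psi,r)(\tau/\eps,X/\eps,y).
\]
In these variables, a right-going wave at $X_+$ and a left-going wave at $X_-$ have the leading-order form
\[
F_{X_+,X_-}=\Big(\sigma_1\phi_1\big[A_+(X-X_+)-A_-(X-X_-)\big],\ -\rb'\phi_1\big[A_+(X-X_+)+A_-(X-X_-)\big]\Big).
\]

\begin{theorem}\label{T3}
There exist $\eta,\eps_0,c_0>0$ with the following property. Let $0<\eps<\eps_0$ and let $w$ be a solution on $\R$. Assume that for each $\tau\in\R$ there are $X_\pm(\tau)$ such that
\begin{equation}\label{near}
\big\|(\hat\psi,\hat r)(\tau)-F_{X_+(\tau),X_-(\tau)}\big\|_{H^4\times H^2}\leq\eta,\qquad\big|X_\pm(\tau)\mp(\sigma_1+\gamma_\pm\eps^2)\tau\big|\leq\eta(1+\eps^2|\tau|).
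\end{equation}
Then
\begin{equation}\label{defect}
\mathcal D:=\limsup_{|t|\to\infty}\int_{|x|\leq(\sigma_1+2\gamma\eps^2)|t|}|w(t)|^2\ \geq\ c_0\,\eps^7.
\end{equation}
In particular, $w$ cannot converge in $L^2$, both as $t\to-\infty$ and as $t\to+\infty$, to a sum of solitary waves with speeds $|c|>\sigma_1+2\gamma\eps^2$.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item Theorem \ref{T1} assumes no smallness, stability, nondegeneracy or symmetry. The waves may travel in either direction and need not be faster than $\sigma_1$. The symmetry $(u,r)(t)\mapsto(-u,r)(-t)$ gives the same statement as $t\to-\infty$.
\item If the stream function and the density of $Q_k$ are even in $x$, the symmetry $(t,x)\mapsto(-t,-x)$ exchanges the eigenvalues $\lambda$ and $-\lambda$. For such waves, uniqueness is therefore equivalent to the absence of growing modes. We do not treat uniqueness without a rate of convergence. For the unstable manifold of a single steady stratified flow, see \cite{LWZ}.
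\item Theorem \ref{T3} excludes elastic head-on collisions near the long-wave picture, for every stratification and with no assumed rate of convergence. It does not assert that a given solution is global or satisfies \eqref{near} for all time; we do not prove this. For the incoming pair given by Theorem \ref{T1}, it says that the solution breaks down, leaves the neighbourhood \eqref{near}, or radiates.
\item The quantity $\eps^7$ is the energy of a pulse of amplitude $\eps^4$ and length $\eps^{-1}$, emitted in a higher vertical mode. Yih \cite{Yi} found the generation of new modes by a formal expansion for exponential stratification. Inelasticity was proved for model equations in \cite{MM3,MMM}.
\end{itemize}

\noindent\textbf{Outline of the proof.} As in \cite{Me,Ma}, the solution is a limit of solutions prescribed at times $T_p\to+\infty$. As in \cite{Gr,MRT}, we first build an approximate solution so accurate that a crude energy estimate suffices. The difficulty is to build it without a coercive functional.

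In Section 1 we show that the linearized flow around one wave has no exponential growth outside a finite-dimensional space, at any prescribed positive rate. The reason is that fluid particles cross the wave in bounded time. (The link between particle paths and essential spectrum for Euler flows goes back to \cite{Vi}.) We then solve the linearized equation with localized sources. In Section 2 we use the fact that corrections attached to different waves interact with an exponential gain. Section 3 proves Theorems \ref{T1} and \ref{T2}. Section 4 proves Theorem \ref{T3}, by combining a monotonicity formula in the manner of \cite{MM2} with a test against a higher mode.

\medskip
\noindent\textbf{Notation.} We write $\|\cdot\|$ and $\|\cdot\|_n$ for the norms of $L^2(\Omega)$ and $H^n(\Omega)$. We often use $\|\theta\psi\|\leq\|\theta\partial_y\psi\|$ for $\psi\in H^1_0$ and $\theta=\theta(x)$. For $w=(u,r)$ we set
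\[
\Res(w)=\big((\rb+r)(\partial_tu+u\cdot\nabla u)+gr\,\ey,\ \ \partial_tr+u\cdot\nabla(\rb+r)\big).
\]
We write $f\equiv\tilde f$ if $f-\tilde f=(\nabla q,0)$ for some $q$. Unknowns always take values in $\HH^0$, so \eqref{E} reads $\Res(w)\equiv0$. Let $L_k$ be the linearization of $\Res$ at $Q_k(x-c_kt-x_k,y)$, and $L_0$ its linearization at $0$. Then $V_k=L_k-L_0$ is a first-order differential operator whose coefficients, with all their derivatives, are $O(e^{-\kappa|x-c_kt|})$.

\section{Linearization around one wave}

Consider smooth functions $f$ on $[T,+\infty)\times\overline\Omega$, for some $T$, such that each derivative in $(t,x,y)$ is bounded in $L^2(\Omega)$ uniformly in $t$. Given $\mu>0$ and a parameter $a>0$ to be chosen, we write
\begin{align*}
f\in\E^\mu&\quad\text{if}\quad\|f(t)\|=O(e^{-\mu't})\ \text{ for all }\mu'<\mu,\\
f\in\E_k^\mu&\quad\text{if}\quad\|e^{a'|x-c_kt|}f(t)\|=O(e^{-\mu't})\ \text{ for all }\mu'<\mu,\ a'<a.
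\end{align*}
By interpolation, all derivatives of $f$ satisfy the same bounds, both in $L^2$ and in $L^\infty$. Hence the classes are stable under differentiation, $\E^\nu\cdot\E^\mu\subset\E^{\mu+\nu}$, and $\E^\nu\cdot\E_k^\mu\subset\E_k^{\mu+\nu}$.

\begin{lemma}\label{proj}
Let $\varrho$ lie between two positive constants. Every $L^2$ field $F$ has a unique decomposition $F=\varrho\,\Pi_\varrho F+\nabla q$ with $\Pi_\varrho F\in\nabla^\perp H_0^1$. There are $a_0,C>0$, depending only on the two constants, such that
\[
\|\theta\,\Pi_\varrho F\|\leq C\|\theta F\|
\]
for every bounded Lipschitz function $\theta(x)>0$ with $|\theta'|\leq a_0\theta$. If $\varrho$ is smooth with bounded derivatives, $\Pi_\varrho$ is bounded on every $H^n$.
\end{lemma}

\begin{proof}
We have $\Pi_\varrho F=\nabla^\perp\psi$, where $\psi\in H^1_0$ solves $\int\varrho\nabla\psi\cdot\nabla\xi=\int F\cdot\nabla^\perp\xi$ for all $\xi\in H^1_0$. The choice $\xi=\theta^2\psi$ gives $\|\theta\nabla\psi\|^2\leq Ca_0\|\theta\nabla\psi\|^2+C\|\theta F\|\|\theta\nabla\psi\|$. The last assertion is elliptic regularity for the Dirichlet problem.
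\end{proof}

In Sections 1.1 and 1.2 we fix a solitary wave $Q=(U,R)$ and work in its frame. The case $Q=0$, with any speed $c\neq0$, is allowed and corresponds to $L_0$. Set
\[
\varrho=\rb+R,\qquad b=U-(c,0),\qquad D=\partial_t+b\cdot\nabla,\qquad G=b\cdot\nabla U+g\ey.
\]
The field $b$ is divergence free and tangent to the walls, and $b\cdot\nabla\varrho=0$. By \eqref{wave}, $|b_1|\geq b_0>0$. For $z=(v,s)$ with $v=\nabla^\perp\psi$, the linearized equation with source $f=(f_1,f_2)$ is
\begin{equation}\label{lin}
\varrho(Dv+v\cdot\nabla U)+sG+\nabla q=f_1,\qquad Ds+v\cdot\nabla\varrho=f_2.
\end{equation}
Since $Dv=\nabla^\perp D\psi+v\cdot\nabla U$, the first equation is equivalent to
\begin{equation}\label{psi}
\nabla^\perp D\psi=\Pi_\varrho F,\qquad\nabla q=F-\varrho\,\Pi_\varrho F,\qquad\text{where }F=f_1-2\varrho\,v\cdot\nabla U-sG.
\end{equation}
In the unknowns $(\psi,s)$, the system is thus a transport equation plus a bounded perturbation. We write it as $\partial_tz=\LL z+\tilde f$, with $\tilde f=(\Pi_\varrho f_1,f_2)$. The operator $\LL$ generates a strongly continuous group on every $\HH^n$. We complexify when discussing its spectrum.

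Set $e_z=\varrho|v|^2+g^2s^2/N$. Let $h(x)$ be bounded and Lipschitz, and multiply \eqref{lin} by $2h(v,g^2s/N)$. The terms $2gsv_2$ cancel, and $\int hv\cdot\nabla q=\int h'\psi\,\partial_yq$. We get
\begin{equation}\label{id}
\frac d{dt}\int he_z=\int h'\big(b_1e_z-2\psi\,\partial_yq\big)+\int h\mathcal Q+2\int h\Big(v\cdot f_1+\frac{g^2}Nsf_2\Big),
\end{equation}
where
\[
\mathcal Q=-2v\cdot(\varrho\,v\cdot\nabla U+s\,b\cdot\nabla U)-\frac{2g^2}Ns\,v\cdot\nabla R+g^2\Big(\frac1N\Big)'U_2s^2.
\]
Thus $|\mathcal Q|\leq C_Qe^{-\kappa|x|}e_z$, and $\mathcal Q=0$ if $Q=0$. The identity is first obtained for regular solutions, and extends by density.

\subsection{Control of the essential spectrum}

\begin{lemma}\label{ess}
Let $\mu>0$. The spectrum of $\LL$ in $\{\Real\lambda\leq-\mu\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. If $P$ is the corresponding spectral projection, there is $\mu_1<\mu$ such that
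\[
\|e^{-t\LL}(1-P)\|_{\HH^0\to\HH^0}\leq Ce^{\mu_1t}\qquad\text{for }t\geq0.
\]
\end{lemma}

\begin{proof}
By the theory of quasi-compact semigroups \cite[Section V.3]{EN}, the conclusion holds for every $\mu>0$ as soon as the essential spectral radius of $e^{-\LL}$ is at most $1$. To prove this, take
\[
h(x)=\exp\Big(\frac{C_Q}{b_0}\operatorname{sgn}(b_1)\int_0^xe^{-\kappa|x'|}\,dx'\Big).
\]
This function lies between two positive constants, so $\|z\|_h^2=\int he_z$ defines an equivalent Hilbert norm. Moreover $h'b_1e_z+h\mathcal Q\geq0$. When $f=0$, \eqref{psi} gives $\|\nabla q\|\leq C\|z\|$, and \eqref{id} yields
\[
\|z(-1)\|_h^2\leq\|z(0)\|_h^2+C\int_{-1}^0\|z(t)\|\,\|h'\psi(t)\|\,dt.
\]
Let $z_i(0)\rightharpoonup0$ with $\|z_i(0)\|_h=1$. The solutions $z_i(t)$ are uniformly bounded on $[-1,0]$ and tend weakly to $0$ for each $t$. Since $h'\to0$ at infinity, the map $\psi\mapsto h'\psi$ is compact from $H^1_0$ to $L^2$. By dominated convergence, $\limsup\|z_i(-1)\|_h\leq1$. Hence the essential norm of $e^{-\LL}$ for $\|\cdot\|_h$ is at most $1$, and so is its essential spectral radius.
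\end{proof}

\subsection{Control of derivatives}

Lemma \ref{ess} is a statement in $L^2$. We recover space derivatives from time derivatives.

\begin{lemma}\label{reg}
Let $z$ solve \eqref{lin} with $f\in\E^\mu$. Assume that $\|\partial_t^jz(t)\|=O(e^{-\mu't})$ for all $j\geq0$ and $\mu'<\mu$. Then $z\in\E^\mu$.
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the flow of $b$. Each derivative of $b$ is $O(e^{-\kappa|x|})$, and $|b_1|\geq b_0$. So these derivatives are integrable along trajectories, uniformly in the trajectory. By Gr\"onwall's lemma and induction on the order, the derivatives of $\Phi_t$ of each positive order are bounded uniformly in $t\in\R$. Composition with $\Phi_t$ is therefore uniformly bounded on $H^n$ and on $H^1_0$. Consequently, if $D\xi=F$, if $F$ decays exponentially in $H^n$ and if $\xi(t)\to0$ in $H^{-1}$, then
\begin{equation}\label{tr}
\xi(t)=-\int_t^\infty F(\tau)\circ\Phi_{\tau-t}\,d\tau,\qquad\|\xi(t)\|_n\leq C_n\int_t^\infty\|F(\tau)\|_n\,d\tau.
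\end{equation}
The formula is obtained by testing against a function of $C_c^\infty(\Omega)$ transported by the flow.

Say that a function \emph{decays in $H^n$} if all its time derivatives are $O(e^{-\mu't})$ in $H^n$ for all $\mu'<\mu$. Suppose that $z$ decays in $H^n$. Then $\psi$ decays in $H^{n+1}$, and $\nabla q$ decays in $H^n$ by \eqref{psi}.

Set $\vartheta=\partial_y\varrho/b_1$, a smooth function with bounded derivatives. From $b\cdot\nabla\varrho=0$ we get $v\cdot\nabla\varrho=-\vartheta\,b\cdot\nabla\psi$. Hence
\[
D(s-\vartheta\psi)=f_2-\vartheta\,\partial_t\psi-(b\cdot\nabla\vartheta)\psi.
\]
The right-hand side decays in $H^{n+1}$. Applying \eqref{tr} to each time derivative of this equation shows that $s$ decays in $H^{n+1}$.

Next, divide the first equation of \eqref{lin} by $\varrho$ and take the curl. For $\omega=\curl v=-\Delta\psi$, we find
\[
D\omega=-v\cdot\nabla\curl U+\curl\big(\varrho^{-1}(f_1-sG)\big)-\nabla(\varrho^{-1})\wedge\nabla q.
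\]
The right-hand side decays in $H^n$, and the time derivatives of $\omega$ tend to $0$ in $H^{-1}$. By \eqref{tr}, $\omega$ decays in $H^n$. So $\psi$ decays in $H^{n+2}$ and $z$ decays in $H^{n+1}$. The lemma follows by induction on $n$.
\end{proof}

\subsection{Conclusion}

\begin{proposition}\label{solve}
Let $\delta>0$. There is $a\in(0,\kappa]$ such that the following holds for all $\mu\geq\delta$ and $1\leq k\leq K$.
\begin{itemize}
\item[(i)] Let $L=L_k$ or $L=L_0$. For $f\in\E^\mu$, the equation $Lz\equiv f$ has a solution $z\in\E^\mu$. If $f\in\E_k^\mu$, then $z\in\E_k^\mu$.
\item[(ii)] If $\LL_k\xi=\lambda\xi$ with $\Real\lambda=-\mu$, then $\Real\big(e^{\lambda t}\xi(x-c_kt-x_k,y)\big)\in\E_k^\mu$.
\item[(iii)] The equation $L_0z\equiv0$ has no nonzero solution that decays exponentially in $L^2$. The same holds for $L_k$ if $\LL_k$ has no eigenvalue with negative real part.
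\end{itemize}
\end{proposition}

\begin{proof}
We work in the frame of speed $c_k$. For $f\in\E^\mu$ defined on $[T,+\infty)$, let $P$ be as in Lemma \ref{ess} and set
\[
z(t)=-\int_0^\infty e^{-\tau\LL}(1-P)\tilde f(t+\tau)\,d\tau+\int_T^te^{(t-\tau)\LL}P\tilde f(\tau)\,d\tau.
\]
This is a solution of \eqref{lin}. The first term and its time derivatives are $O(e^{-\mu't})$ in $L^2$ for every $\mu'<\mu$, because $\mu_1<\mu$. The same is true of the second term, which solves a finite-dimensional linear equation whose eigenvalues have real part at most $-\mu$. Lemma \ref{reg} gives $z\in\E^\mu$. It also shows that the function in (ii) belongs to $\E^\mu$.

We now prove localization. If $z\in\E^\mu$ and $L_kz\equiv f\in\E_k^\mu$, then $L_0z\equiv f-V_kz\in\E_k^\mu$. It is therefore enough to treat $L_0z\equiv f\in\E_k^\mu$. Apply \eqref{id} with $Q=0$, $h=\theta^2$ and $\theta=\exp(a'\min(|x|,M))$, where $0<a'<a\leq a_0$. By \eqref{psi} and Lemma \ref{proj}, $\|\theta\nabla q\|\leq C(\|\theta z\|+\|\theta f\|)$. Hence
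\[
\Big|\frac d{dt}\|z\|_h\Big|\leq C_1a\|z\|_h+C\|\theta f\|,
\]
with constants independent of $a$ and $M$. Choose $a$ so that $C_1a\leq\delta/2$ for every $k$. Since $\theta$ is bounded and $z\in\E^\delta$, we may integrate from $+\infty$:
\[
\|\theta z(t)\|\leq C\int_t^\infty e^{\delta(\tau-t)/2}\|\theta f(\tau)\|\,d\tau.
\]
Letting $M\to\infty$ gives $z\in\E_k^\mu$. This proves (i) and (ii).

For $L_0$, assertion (iii) follows from \eqref{id} with $h=1$. If $\LL_k$ has no eigenvalue with negative real part, Lemma \ref{ess} gives $\|e^{-t\LL_k}\|\leq C_\nu e^{\nu t}$ for every $\nu>0$. An exponentially decaying solution then vanishes.
\end{proof}

\section{Approximate solutions}

Fix $0<\delta\leq\kappa\ell/2$, take $a$ from Proposition \ref{solve}, and set $\beta=\min(\delta,a\ell/2)$. We say that $W$ is an \emph{approximate solution of order} $\mu\geq\delta$ if
\[
W-S\in\sum_k\E_k^\delta\qquad\text{and}\qquad\Res(W)\equiv f\ \text{ for some }f\in\sum_k\E_k^\mu.
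\]

\begin{lemma}\label{prod}
Let $j\neq k$. Let $f_k\in\E_k^\mu$, and let $f_j$ be a smooth function whose derivatives of all orders $\geq0$ are $O(e^{-\kappa|x-c_jt|})$. Then $f_jf_k\in\E_j^{\mu+\beta}+\E_k^{\mu+\beta}$. Moreover, $S$ is an approximate solution of order $\kappa\ell/2$.
\end{lemma}

\begin{proof}
Split the product by a smooth cutoff of width one centred at $x=(c_j+c_k)t/2$. On the side of wave $k$ we have $|x-c_jt|\geq\ell t/2-1$. There $f_j$ contributes a factor $e^{-\kappa\ell t/2}$, while $f_k$ provides the localization. On the other side, $f_k$ contributes $e^{-\mu't-a'\ell t/2}$, while $f_j$ provides the localization. This proves the first claim.

Since $\Res$ is polynomial and each $Q_k$ gives a solution, $\Res(S)$ is, up to a gradient, a sum of products involving two different waves. The same splitting puts these products in $\sum_k\E_k^{\kappa\ell/2}$.
\end{proof}

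\begin{proposition}\label{iter}
Let $\mu\geq\delta$, $W-S\in\sum_k\E_k^\delta$ and $z_k\in\E_k^\mu$. Then
\begin{equation}\label{exp}
\Res\Big(W+\sum_kz_k\Big)-\Res(W)-\sum_kL_kz_k\in\sum_k\E_k^{\mu+\beta}.
\end{equation}
If $W$ is an approximate solution of order $\mu$, one can choose $z_k\in\E_k^\mu$ so that $W+\sum_kz_k$ is an approximate solution of order $\mu+\beta$.
\end{proposition}

\begin{proof}
Expand the left-hand side of \eqref{exp}. Up to derivatives, each monomial contains a factor $z_k$ and a second factor, which is $W-S$, or some $z_j$, or some $Q_j$ with $j\neq k$. Any remaining factor is bounded with all its derivatives. In the first two cases the monomial belongs to $\E_k^{\mu+\delta}$. In the third, Lemma \ref{prod} applies.

If $\Res(W)\equiv\sum f_k$ with $f_k\in\E_k^\mu$, solve $L_kz_k\equiv-f_k$ by Proposition \ref{solve} and use \eqref{exp}.
\end{proof}

\section{Compactness argument}

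\subsection{Exact solutions}

We use the following theorem of \cite[Theorem 1]{DLS}. For an integer $n\geq4$, data in $\HH^n$ with $\inf\rho>0$ generate a unique local solution that is continuous in $\HH^n$. Its lifespan is bounded below in terms of the $H^n$ norm of the data and of $\inf\rho$. By reversibility, this holds in both time directions. We also need the standard estimates below, which are proved in the Appendix.

\begin{lemma}\label{en}
Let $M>0$ and $t\leq T$, and consider solutions with $\rho\geq1/M$.
\begin{itemize}
\item[(i)] There is $\Lambda_0=\Lambda_0(M)$ such that two solutions bounded by $M$ in $\HH^4$ on $[t,T]$ satisfy
\[
\|w(t)-\tilde w(t)\|\leq Ce^{\Lambda_0(T-t)}\|w(T)-\tilde w(T)\|.
\]
\item[(ii)] Let $n\geq4$ and $\Res(W)\equiv f$, with $W$ smooth and $\|W\|_{n+1}+\|\partial_tW\|_n\leq M$. There is $\Lambda_n=\Lambda_n(M)$ such that a smooth solution with $w(T)=W(T)$ and $\|w-W\|_n\leq1$ on $[t,T]$ satisfies
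\[
\|w(t)-W(t)\|_n\leq C\int_t^Te^{\Lambda_n(\tau-t)}\|f(\tau)\|_n\,d\tau.
\]
\item[(iii)] A solution that belongs to $\HH^n$ at one time is continuous in $\HH^n$ on its whole interval of definition.
\end{itemize}
\end{lemma}

\begin{proposition}\label{exact}
For every approximate solution $W$ of order $\mu$, there is a multi-solitary wave $w$ with $w-W\in\E^\mu$.
\end{proposition}

\begin{proof}
Starting from $W^0=W$, Proposition \ref{iter} gives approximate solutions $W^i$ of order $\mu+i\beta$. They satisfy $W^{i'}-W^i\in\E^{\mu+i\beta}$ for $i'\geq i$. Each $W^i-S$ tends to $0$ with all its derivatives, and the density of $S$ is bounded below by a positive constant for large $t$. So the constants $\Lambda_0$ and $\Lambda_n$ of Lemma \ref{en} can be chosen in terms of $S$ only. They are valid on a half-line that depends on $i$ and $n$.

Fix $n\geq5$, and choose $i$ and $\nu$ with
\[
\mu+i\beta>\nu>\max(\mu,\Lambda_0,\Lambda_n).
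\]
Let $T_p\to+\infty$, and let $w_p$ be the solution with $w_p(T_p)=W^i(T_p)$. It is smooth by Lemma \ref{en}(iii), and its density keeps the range it has at time $T_p$. Going backward in time, as long as $\|w_p-W^i\|_n\leq1$, Lemma \ref{en}(ii) gives
\begin{equation}\label{unif}
\|w_p(t)-W^i(t)\|_n\leq Ce^{-\nu t},
\end{equation}
with $C$ independent of $p$. Take $T^{(n)}$ large, with $Ce^{-\nu T^{(n)}}\leq1/2$. By continuity and the local theory, $w_p$ exists and satisfies \eqref{unif} on $[T^{(n)},T_p]$.

For $T_{p'}>T_p$, Lemma \ref{en}(i) and \eqref{unif} give $\|w_{p'}(t)-w_p(t)\|\leq Ce^{\Lambda_0(T_p-t)}e^{-\nu T_p}$. This tends to $0$ as $p\to\infty$. By interpolation, $w_p$ converges in $\HH^4$, locally uniformly in time. The limit is a solution $w^{(n)}$ on $[T^{(n)},+\infty)$, and it satisfies \eqref{unif}.

The solutions obtained for two values of $n$ differ in $L^2$ by $O(e^{-\nu't})$, for some $\nu'>\Lambda_0$. By Lemma \ref{en}(i) they coincide. Hence $w=w^{(5)}$ satisfies $\|w-W\|_n=O(e^{-\mu't})$ as $t\to+\infty$, for all $n$ and all $\mu'<\mu$. By Lemma \ref{en}(iii), $w$ is bounded in every $\HH^n$ on $[T^{(5)},+\infty)$. Its time derivatives are then bounded by differentiating \eqref{E}.
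\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{prod}, Proposition \ref{exact} applies with $W=S$ and $\mu=\kappa\ell/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose first that $\LL_k\xi=\lambda\xi$ with $\xi\neq0$ and $\Real\lambda=-\mu<0$. If $\lambda$ is real, take $\xi$ real. Choose $\delta\leq\mu$, and let $z_k\in\E_k^\mu$ be the function of Proposition \ref{solve}(ii). Proposition \ref{iter} provides an approximate solution $W$ of order $\mu+\beta$. Since $L_kz_k\equiv0$, \eqref{exp} shows that $W+z_k$ is another one. Proposition \ref{exact} then gives two multi-solitary waves with $\tilde w-w-z_k\in\E^{\mu+\beta}$. They are distinct, because $e^{\mu t}\|z_k(t)\|$ does not tend to $0$.

Suppose now that no $\LL_k$ has such an eigenvalue, and let $w,\tilde w$ be multi-solitary waves. Choose $\delta$ so that $w-S$ and $\tilde w-S$ belong to $\E^\delta$, and set $d=w-\tilde w$. We claim that if $d\in\E^\mu$ with $\mu\geq\delta$, then $d\in\E^{\mu+\beta}$.

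Expanding $\Res(w)-\Res(\tilde w)\equiv0$ gives
\[
L_0d+\sum_kV_kd\equiv f.
\]
Up to derivatives, each monomial of $f$ contains $d$, and also either an element of $\E^\delta$ or the product of two different waves. So $f\in\E^{\mu+\beta}$. We also have $V_kd\in\E_k^\mu$.

We decompose $d$ into channels, as in the scattering theory of moving potentials \cite{Ya}. By Proposition \ref{solve}(i), there are $d_0\in\E^{\mu+\beta}$ and $d_k\in\E_k^\mu$ such that $L_0d_0\equiv f$ and $L_0d_k\equiv-V_kd$. By Proposition \ref{solve}(iii), $d=d_0+\sum_{k\geq1}d_k$. Therefore, by Lemma \ref{prod},
\[
L_kd_k\equiv-V_k(d-d_k)=-V_kd_0-\sum_{j\geq1,\ j\neq k}V_kd_j\in\E^{\mu+\beta}.
\]
By Proposition \ref{solve}(i), this equation has a solution in $\E^{\mu+\beta}$. By (iii), that solution is $d_k$. The claim follows.

Iterating the claim shows that $d$ decays faster than any exponential. Lemma \ref{en}(i) then gives $d=0$.
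\end{proof}

\section{Head-on collisions}

In this section $w$ satisfies \eqref{near}, with $\eta\leq\min(1,\gamma)$ and $\eps$ small. Constants do not depend on $\eta$ or $\eps$. The letter $a$ now stands for $\alpha\eps$, where $0<\alpha\leq\min\kappa_\pm$ will be fixed in Lemma \ref{mono}. Until then, constants do not depend on $\alpha$ either. Set
\[
x_\pm(t)=X_\pm(\eps t)/\eps,\qquad m(t,x)=\sum_\pm e^{-2a|x-x_\pm(t)|},\qquad e_0=\frac12\Big(\rb|u|^2+\frac{g^2r^2}N\Big).
\]
By \eqref{near} and the Sobolev embedding,
\begin{equation}\label{size}
|w|+|\nabla u|\leq C\eps^2(\eta+m),\qquad\|w\|^2\leq C\eps^3,\qquad|x_\pm(t)|\geq(\sigma_1+3\gamma\eps^2)|t|-\eps^{-1}.
\end{equation}
Expanding the definition of $e$ gives $|e-e_0|+|eu_1|\leq C|w|e_0$.

\subsection{Control of the local energy}

We first show that, away from the two waves, energy travels at speed at most $\sigma_1$, up to an error that is small compared with $\eps^2$.

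\begin{lemma}\label{flux}
Let $x_0\in\R$ and $\theta^2=\frac a2\sech^2(a(x-x_0))$. At each time,
\[
\Big|\int\theta^2pu_1\Big|\leq(\sigma_1+Ca^2+C\eta\eps^2)\int\theta^2e_0+C\eps^{7/2}\|\theta m\|_\infty\|\theta w\|.
\]
\end{lemma}

\begin{proof}
Note that $|\theta'|\leq a\theta$. Let $\varphi\in H^1_0$ solve $-\dv(\rb\nabla\varphi)=gr$. Write $p=p^{(1)}+p^{(2)}$ with $p^{(1)}=\rb\,\partial_y\varphi$. Then $\nabla p^{(1)}+gr\ey=\rb\nabla^\perp\partial_x\varphi$, so \eqref{E} gives
\[
\nabla p^{(2)}=F-\rb\,\Pi_{\rb}F,\qquad F=-r\partial_tu-\rho\,u\cdot\nabla u.
\]
Since $\partial_tu=-\Pi_\rho(\rho\,u\cdot\nabla u+gr\ey)$, Lemma \ref{proj} gives $\|\theta\partial_tu\|\leq C\|\theta w\|$ and $\|\partial_tu\|\leq C\|w\|$. With \eqref{size}, this yields
\[
\|\theta\nabla p^{(2)}\|\leq C\|\theta F\|\leq C\eta\eps^2\|\theta w\|+C\eps^{7/2}\|\theta m\|_\infty.
\]
The contribution of $p^{(2)}$ equals $-\int\theta^2\psi\,\partial_yp^{(2)}$, so it satisfies the required bound.

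For $p^{(1)}$, test the equation of $\varphi$ against $\theta^2\varphi$. By \eqref{SL}, $\int_0^1N\xi^2\leq\sigma_1^2\int_0^1\rb(\xi')^2$ for $\xi\in H^1_0(0,1)$. Hence
\[
\int\rb\big(|\nabla(\theta\varphi)|^2-(\theta')^2\varphi^2\big)=\int\theta^2gr\varphi\leq\sigma_1\|\theta gr/\sqrt N\|\,\|\sqrt{\rb}\,\theta\partial_y\varphi\|.
\]
The left-hand side is at least $(1-Ca^2)\|\sqrt{\rb}\,\theta\partial_y\varphi\|^2$. It follows that
\[
\Big|\int\theta^2p^{(1)}u_1\Big|\leq(\sigma_1+Ca^2)\|\theta gr/\sqrt N\|\,\|\sqrt{\rb}\,\theta u_1\|\leq(\sigma_1+Ca^2)\int\theta^2e_0.\qedhere
\]
\end{proof}

Set $\bar\sigma=(\sigma_1+\sigma_2)/2$.

\begin{lemma}\label{mono}
There is $\alpha_1>0$ such that, if $\eta$ and $\eps$ are small enough, then for all $t_0\in\R$,
\[
\int_{|x|\leq\bar\sigma|t_0|}|w(t_0)|^2\leq C\big(\mathcal D+\eps^3e^{-\alpha_1\eps|t_0|}\big).
\]
\end{lemma}

\begin{proof}
For $|t_0|\leq1/\eps$, this follows from \eqref{size}. The bounds \eqref{size} are invariant under time reversal, so we may assume $t_0\geq1/\eps$. For $t\geq t_0$, set
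\[
\xi(t)=\bar\sigma t_0+(\sigma_1+\gamma\eps^2)(t-t_0),\qquad\chi=\tfrac12\big[\tanh(a(x+\xi))-\tanh(a(x-\xi))\big],
\]
and $\theta_\pm^2=\frac a2\sech^2(a(x\mp\xi))$. The conservation of energy gives
\[
\frac d{dt}\int\chi e=\sum_\pm\int\theta_\pm^2\big((\sigma_1+\gamma\eps^2)e\mp(e+p)u_1\big).
\]
By \eqref{size},
\[
\int\theta_\pm^2|w|e_0\leq C\eta\eps^2\int\theta_\pm^2e_0+C\eps^5\|\theta_\pm^2m\|_\infty.
\]
Combine this with Lemma \ref{flux}, Young's inequality and $m^2\leq2m$. We obtain
\[
\frac d{dt}\int\chi e\geq\sum_\pm\Big[\Big(\frac\gamma2-C\alpha^2-C\eta\Big)\eps^2\int\theta_\pm^2e_0-C\eps^5\|\theta_\pm^2m\|_\infty\Big].
\]
Fix $\alpha$ with $C\alpha^2\leq\gamma/4$, and assume $C\eta\leq\gamma/4$. The first term is then nonnegative.

By \eqref{size}, the distance from either of the points $\pm\xi(t)$ to either of the points $x_\pm(t)$ is at least
\[
\Delta(t)=(\sigma_1-\bar\sigma)t_0+2\gamma\eps^2(t-t_0)-\eps^{-1}.
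\]
Hence $\|\theta_\pm^2m\|_\infty\leq Cae^{-2a\Delta(t)}$. Integrating from $t_0$ to $+\infty$ gives
\[
\int\chi e(t_0)\leq\limsup_{t\to+\infty}\int\chi e(t)+C\eps^3e^{-2a\Delta(t_0)}.
\]
As $t\to+\infty$, $\chi$ tends uniformly to $0$ outside the cone in \eqref{defect}. So the $\limsup$ is at most $C\mathcal D$. Finally, $\chi(t_0,x)\geq\frac12\tanh(2\alpha\bar\sigma)$ for $|x|\leq\bar\sigma t_0$. The lemma follows with $\alpha_1=2\alpha(\sigma_1-\bar\sigma)$.
\end{proof}

\subsection{Emission of a higher mode}

\begin{lemma}\label{Gamma}
There is $j\geq2$ such that $\Gamma_j:=\int_0^1\rb(\phi_1')^2\phi_j'\,dy\neq0$.
\end{lemma}

\begin{proof}
Otherwise, $\int(\rb(\phi_1')^2)'\phi_j=0$ for all $j\geq2$. The $\phi_j$ form an orthogonal basis of $L^2(N\,dy)$. So $(\rb(\phi_1')^2)'$ is a multiple of $N\phi_1$, and hence of $(\rb\phi_1')'$. Thus $\rb\phi_1'(\phi_1'-\lambda)$ is constant for some $\lambda\in\R$. The constant is $0$, because $\phi_1'$ vanishes somewhere. Then $\phi_1'$ is continuous and takes at most two values, so it is constant. This is impossible.
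\end{proof}

Fix such a $j$. Write $A=A_+(X-\sigma_1\tau)$ and $B=A_-(X+\sigma_1\tau)$. The function
\[
\xi\mapsto\int_\R A_+(\xi+(\sigma_j-\sigma_1)\tau)\,A_-(\xi+(\sigma_j+\sigma_1)\tau)\,d\tau
\]
is continuous, integrable and nowhere zero, so it is not constant. We can therefore choose $\Theta\in C_c^\infty(\R)$ such that
\[
\mathcal K:=\iint AB\,\Theta'(X-\sigma_j\tau)\,dX\,d\tau\neq0.
\]
Define
\[
\zeta=\phi_j(y)\,\Theta(\eps(x-\sigma_jt)),\qquad Z=\sigma_j\nabla^\perp\zeta,\qquad I=\int(\rho\,u\cdot Z+gr\zeta).
\]
Below, $\Theta$ and its derivatives are evaluated at $X-\sigma_j\tau$.

\begin{lemma}\label{test}
Uniformly in $\tau$, we have $dI/d\tau=\eps^3\big(J(\tau)+O(\eps^2)\big)$, where
\begin{align*}
J(\tau)=\iint\Big[&-\sigma_j^2\rb\phi_j\hat\psi_X\Theta''+(g\phi_j-\sigma_j^2\phi_j')\hat r\hat\psi_y\Theta'+\sigma_j\rb\phi_j'\hat\psi_y^2\Theta'\\
&-\sigma_j\rb\phi_j''\hat\psi_y\hat\psi_X\Theta-g\phi_j'\hat r\hat\psi_X\Theta\Big]\,dX\,dy.
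\end{align*}
Let $J_0(\tau)$ be the same expression with $(\hat\psi,\hat r)$ replaced by $F_{\sigma_1\tau,-\sigma_1\tau}$. Then $J_0$ decays exponentially as $|\tau|\to\infty$, and
\[
\int_\R J_0\,d\tau=-\sigma_j\sigma_1^2\,\Gamma_j\mathcal K\neq0.
\]
\end{lemma}

\begin{proof}
Use \eqref{E} in conservation form. The pressure drops out, because $Z\in\nabla^\perp H^1_0$. We get
\[
\frac{dI}{dt}=\int\rho\,u\cdot(\partial_tZ+u\cdot\nabla Z)-grZ_2+gr(\partial_t\zeta+u\cdot\nabla\zeta)+Nu_2\zeta.
\]
We have $Z_2=\partial_t\zeta$. By \eqref{SL}, we also have $\int\rb u_1\partial_tZ_1=-\int N\psi\,\partial_x\zeta=-\int Nu_2\zeta$. The remaining terms are
\[
\frac{dI}{dt}=\int\rb u_2\partial_tZ_2+r\,u\cdot\partial_tZ+\rho\,u\cdot(u\cdot\nabla Z)+gr\,u\cdot\nabla\zeta.
\]
Insert $u=(\eps^2\hat\psi_y,-\eps^3\hat\psi_X)$, $r=\eps^2\hat r$ and $Z=\sigma_j(\phi_j'\Theta,-\eps\phi_j\Theta')$. The integrand is $\eps^5$ times the bracket in $J$, plus $O(\eps^7)$ on the support of $\Theta$. Since $dx\,dt=\eps^{-2}dX\,d\tau$, the first claim follows.

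For $J_0$, we substitute $\hat\psi=\sigma_1\phi_1(A-B)$ and $g\hat r=N\phi_1(A+B)$. The decay in $\tau$ follows from $\sigma_j<\sigma_1$.

Consider a term that involves only $A$, or only $B$. It has the form $H_1(X\mp\sigma_1\tau)H_2(X-\sigma_j\tau)$, so its integral in $(X,\tau)$ is a multiple of $\int H_1\int H_2$. This is zero: either $H_2$ is $\Theta'$ or $\Theta''$, or $H_1$ is the derivative of $A_\pm^2/2$.

Only the cross terms remain. The first two terms of $J$ have none. For the other three, we use $\sigma_1(A_XB-AB_X)=-\partial_\tau(AB)$ and integrate by parts in $X$ or $\tau$. They contribute, respectively,
\[
-2\sigma_j\sigma_1^2\Gamma_j\mathcal K,\qquad-\sigma_j\sigma_1^2\mathcal K\int_0^1\rb\phi_1\phi_1'\phi_j'',\qquad\sigma_j\mathcal K\int_0^1N\phi_1^2\phi_j'.
\]
An integration by parts and \eqref{SL} give
\[
-\sigma_1^2\int_0^1\rb\phi_1\phi_1'\phi_j''=\sigma_1^2\Gamma_j-\int_0^1N\phi_1^2\phi_j'.
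\]
The sum of the three contributions is therefore $-\sigma_j\sigma_1^2\Gamma_j\mathcal K$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume $\mathcal D\leq\eps^7$. Let $\tau_0\geq1$ be so large that, for $|\tau|\geq\tau_0$, the support of $\Theta(\cdot-\sigma_j\tau)$ lies in $\{|X|\leq\bar\sigma|\tau|\}$. Set $\tau_1=5\alpha_1^{-1}\log(1/\eps)$.

For $|\tau|\leq\tau_0$, \eqref{near} gives $|J-J_0|\leq C(\eta+\eps^2\tau_0)$.

Now let $|\tau|\geq\tau_0$, and integrate the first term of $J$ by parts in $X$. Every term of $J$ is then the product of one of $\hat\psi,\hat\psi_y,\hat r$ with a bounded function supported in the support of $\Theta$. By Lemma \ref{mono},
\[
|J(\tau)|\leq C\Big(\eps^{-3}\int_{|x|\leq\bar\sigma|\tau|/\eps}|w(\tau/\eps)|^2\Big)^{1/2}\leq C\big(\eps^2+e^{-\alpha_1|\tau|/2}\big).
\]
Integrating Lemma \ref{test} over $[-\tau_1,\tau_1]$, we find, for some $\alpha_2>0$,
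\[
\Big|\eps^{-3}\big(I|_{\tau_1}-I|_{-\tau_1}\big)+\sigma_j\sigma_1^2\Gamma_j\mathcal K\Big|\leq C\big(e^{-\alpha_2\tau_0}+\eta\tau_0+\eps^2\tau_0^2+\eps^2\tau_1\big).
\]
Choose $\tau_0$ large, then $\eta$ small, then $\eps_0$ small. The right-hand side is then at most $\frac12\sigma_j\sigma_1^2|\Gamma_j\mathcal K|$. So $|I|\geq c\,\eps^3$ at one of the two times $\pm\tau_1$, with $c>0$.

On the other hand, $\|Z\|+\|\zeta\|\leq C\eps^{-1/2}$. Lemma \ref{mono} therefore gives $|I|\leq C\eps^{-1/2}(\mathcal D+\eps^8)^{1/2}$ at both times. Hence $\mathcal D+\eps^8\geq c'\eps^7$ with $c'>0$, and \eqref{defect} follows after decreasing $\eps_0$.

The last assertion holds because a solitary wave with speed $|c|>\sigma_1+2\gamma\eps^2$ tends to $0$ in $L^2$ of the cone in \eqref{defect}.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{en}]
Let $w=(u,r)$ be a solution, and let $W=(\tilde u,\tilde r)$ satisfy $\Res(W)\equiv f$. The difference $(v,s)=w-W$ solves
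\begin{align*}
\rho(\partial_tv+u\cdot\nabla v)+\nabla q&=F:=-\rho\,v\cdot\nabla\tilde u-s(\partial_t\tilde u+\tilde u\cdot\nabla\tilde u+g\ey)-f_1,\\
\partial_ts+u\cdot\nabla s&=-v\cdot\nabla(\rb+\tilde r)-f_2.
\end{align*}
Since $\dv u=\dv v=0$ and the walls are flat, the pressure satisfies
\[
\Delta q=\nabla\log\rho\cdot(\nabla q-F)+\dv F-\rho\sum_{i,j}\partial_iu_j\,\partial_jv_i,\qquad\partial_yq=F_2\ \text{ on }\partial\Omega.
\]
Lemma \ref{proj} gives $\|\nabla q\|\leq C(\|F\|+\|u\cdot\nabla v\|)$. Regularity for the Neumann problem in the strip gives
\[
\|\nabla q\|_n\leq C(\|\nabla q\|+\|\Delta q\|_{n-1}+\|F\|_n).
\]
For $n\geq4$, $H^{n-1}$ is an algebra, and $\|\nabla q\|_{n-1}$ is absorbed by interpolation. Thus
\begin{equation}\label{press}
\|\nabla q\|_n\leq C(\|F\|_n+\|v\|_n),
\end{equation}
where $C$ depends only on $n$, $\|w\|_n$ and $\inf\rho$.

(ii) We have $\|F\|_n\leq C(\|(v,s)\|_n+\|f\|_n)$. Divide the first equation by $\rho$ and apply $\partial^\alpha$, $|\alpha|\leq n$, to both equations. The field $u$ is divergence free and tangent to the walls, so transport produces no boundary term. The usual commutator estimate and \eqref{press} give
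\[
\Big|\frac d{dt}\|(v,s)\|_n\Big|\leq\Lambda_n\|(v,s)\|_n+C\|f\|_n.
\]
Gr\"onwall's lemma concludes.

(i) Take $W=\tilde w$ and $f=0$, and differentiate $\int\rho|v|^2+s^2$. The pressure drops out. The coefficients $\nabla\tilde w$ and $\partial_t\tilde u$ are bounded in terms of $M$; for $\partial_t\tilde u$, use \eqref{press} for $\tilde w$ with $W=0$. Gr\"onwall's lemma applies again.

(iii) Take $W=0$ and $n\geq5$. Use \eqref{press} at order $n-1$ and the tame product estimates in the pressure equation. This gives $\|\rho^{-1}\nabla p\|_n\leq C\|w\|_n$, where $C$ depends only on $\|w\|_{n-1}$ and $\inf\rho$. Hence $|\frac d{dt}\|w\|_n|\leq C\|w\|_n$, with the same dependence. The $H^n$ norm therefore stays finite as long as the $H^{n-1}$ norm does. The claim follows from the local theory, by induction on $n$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Am} C.~J. Amick, Semilinear elliptic eigenvalue problems on an infinite strip with an application to stratified fluids, \emph{Ann. Scuola Norm. Sup. Pisa} 11 (1984).
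\bibitem{Be} T.~B. Benjamin, Internal waves of finite amplitude and permanent form, \emph{J. Fluid Mech.} 25 (1966).
\bibitem{BBT} J.~L. Bona, D.~K. Bose, R.~E.~L. Turner, Finite-amplitude steady waves in stratified fluids, \emph{J. Math. Pures Appl.} 62 (1983).
\bibitem{Co} V. Combet, Multi-soliton solutions for the supercritical gKdV equations, \emph{Comm. Partial Differential Equations} 36 (2011).
\bibitem{CL} R. C\^ote, S. Le Coz, High-speed excited multi-solitons in nonlinear Schr\"odinger equations, \emph{J. Math. Pures Appl.} 96 (2011).
\bibitem{CM} R. C\^ote, Y. Martel, Multi-travelling waves for the nonlinear Klein--Gordon equation, \emph{Trans. Amer. Math. Soc.} 370 (2018).
\bibitem{DLS} B. Desjardins, D. Lannes, J.-C. Saut, Normal mode decomposition and dispersive and nonlinear mixing in stratified fluids, \emph{Water Waves} 3 (2021); arXiv:1912.05346.
\bibitem{EN} K.-J. Engel, R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.
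\bibitem{Gr} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, \emph{Comm. Pure Appl. Math.} 53 (2000).
\bibitem{HM} K.~R. Helfrich, W.~K. Melville, Long nonlinear internal waves, \emph{Annu. Rev. Fluid Mech.} 38 (2006).
\bibitem{HMc} D. Holliday, M.~E. McIntyre, On potential energy density in an incompressible, stratified fluid, \emph{J. Fluid Mech.} 107 (1981).
\bibitem{Ki} K. Kirchg\"assner, Wave-solutions of reversible systems and applications, \emph{J. Differential Equations} 45 (1982).
\bibitem{La} K.~G. Lamb, Are solitary internal waves solitons?, \emph{Stud. Appl. Math.} 101 (1998).
\bibitem{LWZ} Z. Lin, Y. Wang, C. Zeng, Unstable manifolds of stratified Euler equations, arXiv:2608.05370.
\bibitem{Ma} Y. Martel, Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized Korteweg--de Vries equations, \emph{Amer. J. Math.} 127 (2005).
\bibitem{MM2} Y. Martel, F. Merle, Asymptotic stability of solitons for subcritical generalized KdV equations, \emph{Arch. Ration. Mech. Anal.} 157 (2001).
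\bibitem{MM1} Y. Martel, F. Merle, Multi solitary waves for nonlinear Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 23 (2006).
\bibitem{MM3} Y. Martel, F. Merle, Description of two soliton collision for the quartic gKdV equation, \emph{Ann. of Math.} 174 (2011).
\bibitem{MMM} Y. Martel, F. Merle, T. Mizumachi, Description of the inelastic collision of two solitary waves for the BBM equation, \emph{Arch. Ration. Mech. Anal.} 196 (2010).
\bibitem{Me} F. Merle, Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity, \emph{Comm. Math. Phys.} 129 (1990).
\bibitem{MRT} M. Ming, F. Rousset, N. Tzvetkov, Multi-solitons and related solutions for the water-waves system, \emph{SIAM J. Math. Anal.} 47 (2015).
\bibitem{TK} A.~M. Ter-Krikorov, Th\'eorie exacte des ondes longues stationnaires dans un liquide h\'et\'erog\`ene, \emph{J. M\'ecanique} 2 (1963).
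\bibitem{Vi} M. Vishik, Spectrum of small oscillations of an ideal fluid and Lyapunov exponents, \emph{J. Math. Pures Appl.} 75 (1996).
\bibitem{Ya} K. Yajima, A multi-channel scattering theory for some time dependent Hamiltonians, charge transfer problem, \emph{Comm. Math. Phys.} 75 (1980).
\bibitem{Yi} C.-S. Yih, Intermodal interaction of internal solitary waves, \emph{Quart. Appl. Math.} 52 (1994).
\end{thebibliography}

\end{document}
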